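\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ind}[1]{\mathbf{1}\!\left[#1\right]}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\miss}{miss}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\pad}{pad}

\title{Approximation Algorithms for Robot Routing on a Line\\ with Time Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study robots that move on a line at bounded speed and serve a request by being at its position during its time window. The aim is to maximize the total weight served among $n$ requests. For one robot this is the prize-collecting traveling salesman problem with time windows on a line. It is strongly NP-hard, and the best known approximation ratio has been the $O(\log n)$ of Bar-Yehuda, Even and Shahar (2005). We show that a constant ratio is possible: we give a deterministic, strongly polynomial $2$-approximation for arbitrary windows and weights. It yields a $2.55$-approximation for any number of robots. We also give a $(1+\eps)$-approximation for $k$ robots that runs in quasi-polynomial time $n^{O(k^2\eps^{-3}\log^6 n)}$. Our algorithms relax neither the windows nor the speed limit.
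\end{abstract}

\section{Introduction}

Many machines travel along a single track: a crane on a rail, a shuttle in a warehouse aisle, an inspection robot on a pipeline. Their tasks often have both an earliest and a latest admissible time. When not all tasks can be done, one has to choose which to do and in what order. The geometry is as simple as it can be, but the choice is hard, because the windows may force the machine to turn around many times.

We consider $n$ weighted \emph{requests} on a line, each with a position and a time window, and $k$ robots of unit maximum speed. A request is served if some robot is at its position at some moment of its window. Service takes no time, and a request counts only once. We look for schedules that serve the largest possible weight. The basic case is $k=1$.

\medskip
\noindent\textbf{Related Work.}
Whether one robot can serve all requests is easy to decide if there are only release times~\cite{psaraftis} or only deadlines~\cite{tsitsiklis}. With both, Tsitsiklis~\cite{tsitsiklis} proved the question strongly NP-complete. Bar-Yehuda, Even and Shahar~\cite{bes} studied the maximization problem. They viewed it as stabbing segments in the plane with a monotone curve and obtained an $O(\log n)$-approximation. We know of no later improvement, and it has remained open whether a constant ratio is possible.

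In general metrics the problem is called orienteering with time windows. Bansal \emph{et al.}~\cite{bansal} gave an $O(\log^2 n)$-approximation, and Chekuri and P\'al~\cite{cp} reached a logarithmic ratio in quasi-polynomial time. Better ratios are known when the windows have similar lengths~\cite{ckp,fw}. For the line, Gao \emph{et al.}~\cite{gao} match the optimal number of requests if every window may be extended by an $\eps$-fraction of its length. Their running time is quasi-polynomial in $n$ and the largest window length.

Our starting point is the work of Afshani \emph{et al.}~\cite{afshani} on multi-robot patrolling. For sites on a line they describe what a robot does in a time interval by the first, last, leftmost and rightmost site that it visits. They then build long schedules by concatenating such descriptions. This works because their windows are dyadic, and hence nested. We use the same descriptions for arbitrary windows.

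\medskip
\noindent\textbf{Challenges.}
A dynamic program that collects a weight each time the robot passes a request may count that request many times. To avoid this it has to remember the past, and the relevant past can be large. Suppose the robot turns at positions $q,-(q-1),q-2,\dots$, in a shrinking zigzag. At the end, the set of positions visited since time $r$ takes $\Theta(q)$ different values as $r$ varies. If we cut the schedule there, then $\Theta(q)$ numbers are needed to tell which of the open requests have been served. A fixed hierarchy of cuts cannot avoid such moments.

A second difficulty is numerical. The time at which the robot turns is a sum of many earlier travel times, so there can be exponentially many candidates for it.

\medskip
\noindent\textbf{Our results.}
In Section~\ref{sec:two} we give a $2$-approximation for one robot (Theorem~\ref{thm:two}). By symmetry, we may assume that half of the optimal weight comes from requests that are reached from the left. We maximize this part \emph{exactly}. The main step is to cut the schedule where the robot is farthest to the right, because that one position settles every window containing the cut. Repeating the algorithm gives a $2.55$-approximation for any number of robots (Corollary~\ref{cor:k}).

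In Section~\ref{sec:scheme} we give a quasi-polynomial-time approximation scheme (Theorem~\ref{thm:scheme}). We guess the descriptions of polylogarithmically many parts of an optimal solution. The requests whose fate is still undecided then form a planar graph on these parts, and we recurse on the two sides of a separator. The scheme applies whenever $k$ is at most polylogarithmic. In particular, the one-robot problem is not APX-hard unless NP has quasi-polynomial-time algorithms.

Several of our tools are standard. Splitting a sequence at its maximum is the idea of the Cartesian tree~\cite{vuillemin}. Recursion over guessed planar separators appears in~\cite{gkp,aw}. Saving time by skipping parts of a path with large \emph{excess} comes from work on orienteering and deadline TSP~\cite{blum,chp,fs}.

\section{Problem Definition}

Request $i\in\{1,\dots,n\}$ has a position $x_i$, a window $[r_i,d_i]$ with $0\le r_i\le d_i$, and a weight $w_i\ge0$. All numbers are rational, and we assume $n\ge2$ and $k\le n$. The robots start at position $x_0$ at time $r_0:=0$. A \emph{schedule} for one robot is a function $f:[0,\infty)\to\mathbb{R}$ with $f(0)=x_0$ and $|f(t)-f(t')|\le|t-t'|$ for all $t,t'$. It \emph{serves} request $i$ if $f(t)=x_i$ for some $t\in[r_i,d_i]$. We write $\OPT$ for the largest total weight that $k$ schedules can serve together. The version with free starting points reduces to this one: put $x_0$ at any request, and delay all windows by the distance between the two outermost requests.

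Let $m=2n$ and $t_0=0$. Sort the release times and deadlines as $t_1\le\dots\le t_m$, placing release times first in case of ties. For $1\le j\le m$, \emph{slot} $j$ is the interval $[t_{j-1},t_j]$. Its length $\Delta_j$ may be zero. Let $\alpha(i)<\beta(i)$ be the places of $r_i$ and $d_i$ in the sorted list. The window of request $i$ is then the union of the slots in the non-empty set
\[
S_i=\{\alpha(i)+1,\dots,\beta(i)\}.
\]

Following~\cite{afshani}, the \emph{summary} of a robot's motion over some consecutive slots is the tuple $(p,q,\ell,h)$ of its first, last, leftmost and rightmost position. The motion visits exactly the points of $[\ell,h]$. Summaries of adjacent time intervals concatenate by the rule
\[
(p,q,\ell,h)\oplus(q,q',\ell',h')=\bigl(p,\,q',\,\min(\ell,\ell'),\,\max(h,h')\bigr).
\]
A tuple is \emph{realizable} if it is the summary of some motion over the slots in question. This holds exactly when $p,q\in[\ell,h]$ and the total length of these slots is at least
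\[
(h-\ell)+\min\{(p-\ell)+(h-q),\ (h-p)+(q-\ell)\}.
\]
In that case a realizing motion visits the two extremes in the cheaper order, goes to $q$, and waits.

\section{A 2-Approximation for a Single Robot}\label{sec:two}

In this section $k=1$. We say that a schedule $f$ catches request $i$ \emph{from the left} if
\[
f(r_i)\le x_i\le\max_{t\in[r_i,d_i]}f(t),
\]
and \emph{from the right} if $f(r_i)\ge x_i\ge\min_{t\in[r_i,d_i]}f(t)$. The intermediate value theorem gives the following.

\begin{observation}\label{obs:sides}
A schedule serves a request if and only if it catches the request from the left or from the right.
\end{observation}

Let $L(f)$ be the weight that $f$ catches from the left. We will maximize $L$ exactly. If $f$ stays strictly to the left of $x_i$ throughout the window, then in particular $f(r_i)\le x_i$. Therefore
\begin{equation}\label{eq:L}
L(f)=\sum_i w_i\,\ind{f(r_i)\le x_i}\;-\;\sum_i w_i\,\ind{\max_{t\in[r_i,d_i]}f(t)<x_i}.
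\end{equation}
The two sums can be evaluated separately. Each term of the first depends on a single position, and each term of the second depends on a single maximum.

We first discretize. Put $Y_0=\{x_0\}$ and
\[
Y_j=\{x_i+|t_j-r_i| : 0\le i\le n\}\qquad(1\le j\le m).
\]
A \emph{trace} is a sequence $y=(y_0,\dots,y_m)$ with $y_j\in Y_j$ and $|y_j-y_{j-1}|\le\Delta_j$ for all $j$. It defines a schedule $f_y$. In slot $j$ the robot starts at $y_{j-1}$, moves right at full speed to
\[
\mu_j=\tfrac12(y_{j-1}+y_j+\Delta_j),
\]
and then moves left at full speed to $y_j$. After time $t_m$ it stands still. No motion from $y_{j-1}$ to $y_j$ in slot $j$ goes beyond $\mu_j$.

\begin{lemma}\label{lem:trace}
For every schedule $f$ there is a trace $y$ with $L(f_y)\ge L(f)$.
\end{lemma}

\begin{proof}
Let $C$ consist of the index $0$ and the requests that $f$ catches from the left. Define
\[
g(t)=\min_{i\in C}\bigl(x_i+|t-r_i|\bigr).
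\]
This function obeys the speed limit. For every $i\in C$ we have $f(t)\le f(r_i)+|t-r_i|\le x_i+|t-r_i|$, so $f\le g$ everywhere. Also $g(r_i)\le x_i$ for every $i\in C$. It follows that $g(0)=x_0$, and that $g$ catches every request of $C$ from the left.

The values $y_j=g(t_j)$ form a trace. The schedule $f_y$ agrees with $g$ at all times $t_j$, and in every slot it goes at least as far to the right as $g$. Hence $f_y$ also catches every request of $C$ from the left.
\end{proof}

We now find the best trace. For $0\le a\le b\le m$, consider partial traces $(y_a,\dots,y_b)$, subject to the same constraints as traces. The \emph{value} of such a partial trace is
\begin{equation}\label{eq:val}
\sum_{i:\ a<\alpha(i)\le b} w_i\,\ind{y_{\alpha(i)}\le x_i}
\;-\;
\sum_{i:\ a\le\alpha(i),\ \beta(i)\le b} w_i\,\ind{\max_{j\in S_i}\mu_j<x_i}.
\end{equation}
By~\eqref{eq:L}, the value of a complete trace $y$ is $L(f_y)$. For $u\in Y_a$ and $v\in Y_b$, let $F(a,b,u,v)$ be the largest value of a partial trace with $y_a=u$ and $y_b=v$, or $-\infty$ if there is none. Thus $F(a,a,u,v)$ is $0$ if $u=v$ and $-\infty$ otherwise. For $a<j\le b$ define
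\begin{align*}
\gain(j,q)&=\sum\{\,w_i : \alpha(i)=j,\ q\le x_i\,\},\\
\miss(a,j,b,\mu)&=\sum\{\,w_i : a\le\alpha(i)<j\le\beta(i)\le b,\ \mu<x_i\,\}.
\end{align*}

\begin{lemma}\label{lem:rec}
For $a<b$, the number $F(a,b,u,v)$ equals the maximum of
\begin{equation}\label{eq:rec}
F(a,j-1,u,p)+F(j,b,q,v)+\gain(j,q)-\miss\bigl(a,j,b,\tfrac12(p+q+\Delta_j)\bigr)
\end{equation}
over all $a<j\le b$, $p\in Y_{j-1}$ and $q\in Y_j$ with $|p-q|\le\Delta_j$.
\end{lemma}

\begin{proof}
Take a partial trace $y=(y_a,\dots,y_b)$ and a slot $j$ with $a<j\le b$. Let $y'=(y_a,\dots,y_{j-1})$ and $y''=(y_j,\dots,y_b)$. We claim that
\begin{equation}\label{eq:split}
\mathrm{value}(y)\ \ge\ \mathrm{value}(y')+\mathrm{value}(y'')+\gain(j,y_j)-\miss(a,j,b,\mu_j),
\end{equation}
with equality if $\mu_j$ is the largest of $\mu_{a+1},\dots,\mu_b$.

The first sum of~\eqref{eq:val} splits exactly into the first sum for $y'$, the first sum for $y''$, and $\gain(j,y_j)$. Each request in the second sum is of exactly one of three kinds. If $\beta(i)\le j-1$, it contributes the same term to $y'$. If $\alpha(i)\ge j$, it contributes the same term to $y''$. Otherwise $j\in S_i$, and then
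\[
\ind{\max_{j'\in S_i}\mu_{j'}<x_i}\le\ind{\mu_j<x_i},
\]
with equality when $\mu_j$ is the largest of $\mu_{a+1},\dots,\mu_b$. This proves the claim.

If~\eqref{eq:rec} is finite, we can join optimal partial traces for its first two terms. By~\eqref{eq:split} the result has value at least~\eqref{eq:rec}. Conversely, split an optimal partial trace at a slot with the largest $\mu_j$. The equality case shows that its value is at most~\eqref{eq:rec} for that choice of $j$, $p$ and $q$.
\end{proof}

Note that the recurrence does not have to check that slot $j$ really contains the rightmost position. A wrong guess can only underestimate the value.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Single-Robot-Route}
\begin{enumerate}\itemsep0pt
\item Compute $F(a,b,u,v)$ by Lemma~\ref{lem:rec}, in order of increasing $b-a$.
\item Recover a trace of value $\max_v F(0,m,x_0,v)$ and its schedule.
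\item Repeat steps 1 and 2 on the mirrored instance, and mirror the result back.
\item Return whichever of the two schedules serves more weight.
\end{enumerate}
\end{minipage}}

\begin{theorem}\label{thm:two}
For one robot and arbitrary windows and weights, \textsc{Single-Robot-Route} returns a schedule that serves weight at least $\OPT/2$. It uses $O(n^7)$ arithmetic operations.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:trace} and~\ref{lem:rec}, the first schedule maximizes the weight caught from the left. Likewise, the second maximizes the weight caught from the right. By Observation~\ref{obs:sides}, these two maxima add up to at least $\OPT$, and every request that is caught is served.

The table has $O(n^4)$ entries, and each is a maximum of $O(n^3)$ terms. All values of $\gain$ and $\miss$ that are needed can be tabulated beforehand with $O(n^6)$ operations. All numbers involved have polynomial size.
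\end{proof}

The usual greedy argument for coverage problems~\cite{hp} carries this over to many robots. The proof is in the appendix.

\begin{corollary}\label{cor:k}
For any number $k$ of robots there is a polynomial-time algorithm with approximation ratio $1/(1-e^{-1/2})<2.55$.
\end{corollary}

\section{An Approximation Scheme for $k$ Robots}\label{sec:scheme}

To get below the factor $2$ we have to count requests reached from both sides, and Lemma~\ref{lem:trace} no longer applies. Fix $\eps\in(0,1)$. The next lemma supplies a different set of candidate positions. Its proof is in the appendix.

\begin{lemma}\label{lem:positions}
We can compute a set $Y$ of $n^{O(\eps^{-1}\log^2 n)}$ positions, in time polynomial in this bound and the input length, with the following property. There is a $k$-robot solution $f^*$ that serves weight at least $(1-\eps)\OPT$ and in which the summary of every robot on every slot lies in $Y^4$.
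\end{lemma}

By the concatenation rule, the summaries of $f^*$ on longer runs of slots also lie in $Y^4$. Our algorithm guesses these summaries from coarse to fine. We begin with the objects it works on.

\medskip
\noindent\textbf{Boxes and layouts.}
A \emph{box} consists of a non-empty set of consecutive slots, a non-empty set of robots, and, for each of these robots, a realizable summary in $Y^4$ over these slots. We require that the union of the intervals $[\ell,h]$ of these summaries is itself an interval, called the \emph{range} of the box. The \emph{size} of a box is its number of robot--slot pairs. A \emph{layout} is a set of boxes in which any two boxes that share a slot have disjoint sets of robots and disjoint ranges.

A layout is \emph{refined} as follows. We choose some \emph{cuts}, each lying between two consecutive slots of one box. The cuts divide the slots of a box into \emph{parts}. For each robot of the box we choose realizable summaries in $Y^4$, one per part, that concatenate to its old summary. In each part we then group the robots by the connected components of the union of their intervals $[\ell,h]$. Each group becomes a new box.

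New ranges are contained in old ones, so the result is again a layout. Motions that realize the new summaries also realize the old ones. A box with $c\ge1$ cuts is replaced by at most $(c+1)k\le2ck$ boxes.

Now let $\B$ be a layout and $J$ a set of requests. A box is \emph{relevant} to request $i$ if it has a slot in $S_i$ and its range contains $x_i$. The request is \emph{secured} if some relevant box has all its slots in $S_i$. A secured request is served no matter how the summaries are realized. Let $G(\B,J)$ be the graph on $\B$ in which two boxes are adjacent if both are relevant to the same unsecured request of $J$.

\begin{lemma}\label{lem:planar}
The graph $G(\B,J)$ is planar.
\end{lemma}

\begin{proof}
Let $i$ be unsecured. A box relevant to $i$ has slots both inside and outside $S_i$, so it contains the first or the last slot of $S_i$. Among the boxes containing a given slot, at most one has $x_i$ in its range. Hence $i$ has at most two relevant boxes. If it has two, they share no slot. No third box with $x_i$ in its range has a slot between them, since that box would be relevant too.

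Draw a box with slots $a,\dots,b$ and range $I$ as the rectangle $[a-\frac13,b+\frac13]\times I$. These rectangles are pairwise disjoint. For each edge of the graph, choose a request $i$ that creates it, and join the two rectangles by a horizontal segment at height $x_i$. By the previous paragraph, the two rectangles are consecutive among those meeting the line at that height. So the segment meets no other rectangle and no other such segment. Contracting each rectangle to a point gives a plane drawing.
\end{proof}

We use the separator theorem of Lipton and Tarjan~\cite{lt} in the following form. Given a planar graph on $\nu$ vertices with non-negative vertex weights, one can partition its vertices in polynomial time into sets $V_0,V_1,V_2$ such that $|V_0|\le\sqrt{8\nu}$, no edge joins $V_1$ to $V_2$, and each of $V_1$ and $V_2$ has at most $2/3$ of the total weight.

\medskip
\noindent\textbf{The recursion.}
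A subproblem is a layout $\A$ together with a set $J$ of requests. A solution to it realizes every summary in $\A$. The \emph{yield} of the solution is the total weight of the requests $i\in J$ such that a robot of some box is at $x_i$ during a slot that belongs both to that box and to $S_i$. Set
\[
D=\lfloor\log_{3/2}(km)\rfloor+1,\qquad N=\lceil 40kD^3/\eps^2\rceil .
\]

\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Refine-and-Separate}$(\A,J)$
\begin{enumerate}\itemsep0pt
\item If $\A=\emptyset$, return the empty solution.
\item For every refinement $\B$ of $\A$ with at most $2N$ cuts:
\begin{enumerate}\itemsep0pt
\item Apply the separator theorem to $G(\B,J)$, with the sizes of the boxes as weights. Call the three sets $\B_0,\B_1,\B_2$.
\item For $s=1,2$, let $J_s$ be the set of unsecured requests of $J$ that have a relevant box in $\B_s$, and call \textsc{Refine-and-Separate}$(\B_s,J_s)$.
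\item Combine the two results with arbitrary realizations of the boxes in $\B_0$.
\end{enumerate}
\item Return the combination with the largest yield.
\end{enumerate}
\end{minipage}}

\medskip
The initial calls have depth $0$. In each of them $J$ contains all requests, and $\A$ is one box with all slots and all robots. We try every choice of $k$ realizable summaries in $Y^4$ that start at $x_0$. Every such choice forms a box, because all its intervals contain $x_0$. We output the best solution found.

The total size of the layout shrinks by a factor $2/3$ at each level, so every call at depth $D$ has $\A=\emptyset$. Each level adds at most $4kN$ boxes. Thus every refinement has at most $1+4kND\le5kND$ boxes, and
\begin{equation}\label{eq:sep}
|\B_0|\le\sqrt{40kND}\le\eps N/D .
\end{equation}

\begin{lemma}\label{lem:yield}
Consider a call at depth $z$ in which all summaries of $\A$ are those of $f^*$. Let $W$ be the yield of $f^*$ on $(\A,J)$. Then the call returns a solution with yield at least $(1-\eps/D)^{D-z}\,W$.
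\end{lemma}

\begin{proof}
We use downward induction on $z$. The claim is trivial if $W=0$, which includes the case $z=D$. So let $W>0$.

Assign each request counted in $W$ to one robot--slot pair of $\A$ that witnesses this. Go through the boxes one by one, and through the slots of each box in order. Keep a running total of the weight assigned to the robots of the current box in the slots passed. Whenever the total exceeds $W/N$, call the current slot of the current box \emph{heavy} and reset the total to zero. This happens fewer than $N$ times.

Cut the boxes so that each heavy slot forms a part of its own, and use the summaries of $f^*$ on all parts. This needs at most $2N$ cuts, so the algorithm tries the resulting refinement $\B$. Every box of $\B$ either has only one slot or has assigned weight at most $W/N$.

Let $J_0$ be the set of secured requests of $J$. The sets $J_0,J_1,J_2$ are disjoint, because no edge joins $\B_1$ to $\B_2$. Let $W_s$ be the yield of $f^*$ on $(\B_s,J_s)$, for $s=1,2$.

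Consider an unsecured request that is assigned to a pair in a box $B\in\B$. Then $B$ is relevant to it. Moreover $B$ has more than one slot, since otherwise the request would be secured. If $B\in\B_s$ with $s\in\{1,2\}$, the request is counted in $W_s$. The unsecured requests assigned to boxes of $\B_0$ have total weight at most $|\B_0|\,W/N$. Writing $w(J_0)$ for the weight of $J_0$, we get from~\eqref{eq:sep} that
\[
w(J_0)+W_1+W_2\ \ge\ (1-\eps/D)\,W .
\]
The combined solution serves all of $J_0$. By induction, the two recursive calls add at least $(1-\eps/D)^{D-z-1}(W_1+W_2)$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:scheme}
For every $\eps\in(0,1)$, a $k$-robot solution that serves weight at least $(1-\eps)\OPT$ can be computed deterministically in time $n^{O(k^2\eps^{-3}\log^6 n)}$ times a polynomial in the input length.
\end{theorem}

\begin{proof}
One initial call uses the summaries of $f^*$. By Lemmas~\ref{lem:positions} and~\ref{lem:yield}, it serves weight at least
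\[
(1-\eps/D)^D(1-\eps)\,\OPT\ \ge\ (1-2\eps)\,\OPT .
\]
Running the algorithm with $\eps/2$ in place of $\eps$ gives the stated guarantee.

A refinement is determined by at most $2N$ cuts and at most $4kN$ new summaries. So a call tries $(n|Y|)^{O(kN)}$ refinements and makes two recursive calls for each. The total number of calls is $(n|Y|)^{O(kND)}$. Since $D=O(\log n)$, $N=O(k\eps^{-2}\log^3 n)$ and $|Y|=n^{O(\eps^{-1}\log^2 n)}$, the time bound follows.
\end{proof}

\section{Conclusion and Future Work}

Routing on a line with arbitrary time windows has a constant-factor approximation in polynomial time, and an approximation scheme in quasi-polynomial time. We have not obtained a polynomial-time approximation scheme, nor any polynomial-time ratio below $2$. It would also be interesting to allow positive service times. Our arguments do not cover them, because passing a request would no longer be enough to serve it.

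\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{aw} A.~Adamaszek and A.~Wiese. Approximation schemes for maximum weight independent set of rectangles. In \emph{Proc.\ FOCS}, 2013.

\bibitem{afshani} P.~Afshani, M.~de~Berg, K.~Buchin, J.~Gao, M.~L\"offler, A.~Nayyeri, B.~Raichel, R.~Sarkar, H.~Wang, and H.-T.~Yang. Approximation algorithms for multi-robot patrol-scheduling with min-max latency. arXiv:2005.02530, 2020.

\bibitem{bansal} N.~Bansal, A.~Blum, S.~Chawla, and A.~Meyerson. Approximation algorithms for deadline-TSP and vehicle routing with time-windows. In \emph{Proc.\ STOC}, 2004.

\bibitem{bes} R.~Bar-Yehuda, G.~Even, and S.~Shahar. On approximating a geometric prize-collecting traveling salesman problem with time windows. \emph{Journal of Algorithms}, 55(1):76--92, 2005.

\bibitem{blum} A.~Blum, S.~Chawla, D.~R. Karger, T.~Lane, A.~Meyerson, and M.~Minkoff. Approximation algorithms for orienteering and discounted-reward TSP. \emph{SIAM Journal on Computing}, 37(2), 2007.

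\bibitem{ckp} C.~Chekuri, N.~Korula, and M.~P\'al. Improved algorithms for orienteering and related problems. \emph{ACM Transactions on Algorithms}, 8(3), 2012.

\bibitem{cp} C.~Chekuri and M.~P\'al. A recursive greedy algorithm for walks in directed graphs. In \emph{Proc.\ FOCS}, 2005.

\bibitem{chp} K.~Chen and S.~Har-Peled. The Euclidean orienteering problem revisited. \emph{SIAM Journal on Computing}, 38(1), 2008.

\bibitem{fw} G.~N. Frederickson and B.~Wittman. Approximation algorithms for the traveling repairman and speeding deliveryman problems. \emph{Algorithmica}, 62, 2012.

\bibitem{fs} Z.~Friggstad and C.~Swamy. Constant-factor approximation to deadline TSP and related problems in (almost) quasi-polytime. In \emph{Proc.\ ICALP}, 2021.

\bibitem{gao} J.~Gao, S.~Jia, J.~S.~B. Mitchell, and L.~Zhao. Approximation algorithms for time-window TSP and prize collecting TSP problems. In \emph{Proc.\ WAFR}, 2016.

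\bibitem{gkp} M.~Grigni, E.~Koutsoupias, and C.~H. Papadimitriou. An approximation scheme for planar graph TSP. In \emph{Proc.\ FOCS}, 1995.

\bibitem{hp} D.~S. Hochbaum and A.~Pathria. Analysis of the greedy approach in problems of maximum $k$-coverage. \emph{Naval Research Logistics}, 45(6), 1998.

\bibitem{lt} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM Journal on Applied Mathematics}, 36(2):177--189, 1979.

\bibitem{psaraftis} H.~N. Psaraftis, M.~M. Solomon, T.~L. Magnanti, and T.-U. Kim. Routing and scheduling on a shoreline with release times. \emph{Management Science}, 36(2), 1990.

\bibitem{tsitsiklis} J.~N. Tsitsiklis. Special cases of traveling salesman and repairman problems with time windows. \emph{Networks}, 22(3):263--282, 1992.

\bibitem{vuillemin} J.~Vuillemin. A unifying look at data structures. \emph{Communications of the ACM}, 23(4), 1980.

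\end{thebibliography}

\appendix
\section*{Appendix}

\section{Proof of Corollary~\ref{cor:k}}

\begin{proof}
Schedule the robots one after another with \textsc{Single-Robot-Route}. After each round, set the weights of the served requests to zero.

Suppose weight $U$ has been served so far. An optimal $k$-robot solution still serves at least $\OPT-U$ of the remaining weight, so one of its robots serves at least $(\OPT-U)/k$. By Theorem~\ref{thm:two}, the next round gains at least $(\OPT-U)/(2k)$. After $k$ rounds,
\[
\OPT-U\le\Bigl(1-\frac1{2k}\Bigr)^k\OPT\le e^{-1/2}\,\OPT.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:positions}}

\begin{proof}
Take an optimal solution and credit each served request to one robot that serves it. We modify each robot separately, and the set $Y$ will be the same for all of them. The plan is to skip a few requests and to spend the time saved on rounding the remaining service times.

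Suppose the robot serves its $q\le n$ requests at times $\tau_1\le\dots\le\tau_q$. Let $z_j$ and $s_j$ be the position and release time of the $j$-th of them. Put $z_0=x_0$ and $s_0=\tau_0=0$. For $a\le j$ let
\[
\len(a,j)=\sum_{a<l\le j}|z_l-z_{l-1}| .
\]
By the speed limit,
\begin{equation}\label{eq:tau}
s_a+\len(a,j)\le\tau_a+\len(a,j)\le\tau_j .
\end{equation}

\smallskip
\noindent\emph{Blocks and excess.}
A \emph{block} is an interval $[c2^h,(c+1)2^h]\subseteq[0,q]$ with integers $c,h\ge0$. It is \emph{proper} if $h\ge1$. There are at most $n$ proper blocks, and each index is interior to at most $H=\lceil\log_2 n\rceil$ of them. The \emph{excess} of a proper block $B$ with ends $b,b'$ and midpoint $c$ is
\[
e(B)=|z_b-z_c|+|z_c-z_{b'}|-|z_b-z_{b'}|\ \ge\ 0 .
\]
By induction on its length, every block $[b,b']$ has the following property: $\len(b,b')$ equals $|z_b-z_{b'}|$ plus the total excess of the proper blocks contained in $[b,b']$.

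An index interval $[a,j]$ is tiled by the $O(\log n)$ maximal blocks contained in it. Let $\dir(a,j)$ be the sum of $|z_b-z_{b'}|$ over these blocks $[b,b']$. Then
\[
\len(a,j)=\dir(a,j)+\sum_{\text{proper }B\subseteq[a,j]}e(B).
\]

\smallskip
\noindent\emph{Skipping requests.}
Mark each proper block independently with probability $\pi=\eps/(2H)$. \emph{Skip} every index that is interior to a marked block, and \emph{keep} the others. Index $0$ is always kept. The expected weight skipped is at most an $\eps/2$-fraction of the robot's weight.

Let $K=\lceil\pi^{-1}\ln(2n^2)\rceil=O(\eps^{-1}\log^2 n)$. Call the marking \emph{good} if the following holds for every interval $[a,j]$ that contains at least $K$ proper blocks: one of the $K$ such blocks with the largest excess is marked. Ties are broken in a fixed way. There are at most $n^2$ intervals, so the marking fails to be good with probability at most $n^2(1-\pi)^K\le1/2$. Conditioned on a good marking, the expected fraction of weight skipped is therefore at most $\eps$. Fix a good marking that skips at most this fraction.

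Call a proper block \emph{alive} if it is not contained in a marked block. In particular, marked blocks are not alive. Let $a\le j$ be kept indices. Neither is interior to a marked block, so any marked block that meets $[a,j]$ in more than a point lies inside $[a,j]$. Skipping the interior of a maximal marked block saves exactly the total excess of the proper blocks contained in it. Hence the path through the kept indices from $a$ to $j$ has length
\begin{equation}\label{eq:kept}
\len'(a,j)=\dir(a,j)+\sum_{\text{alive }B\subseteq[a,j]}e(B).
\end{equation}

\smallskip
\noindent\emph{Rounding lengths.}
Let $e^*(a,j)$ be the largest excess of a marked block in $[a,j]$, or $0$ if there is no such block. Call an alive block in $[a,j]$ \emph{large} if its excess is greater than $e^*(a,j)$, and \emph{small} otherwise. As the marking is good, fewer than $K$ blocks are large.

If $e^*(a,j)=0$, all small blocks have excess zero, and we set $\pad(a,j)=\len'(a,j)$. Otherwise, let $u$ be the largest number of the form $2^g$, $g\in\mathbb{Z}$, with $u\le e^*(a,j)/n$. Define $\pad(a,j)$ by rounding up, in~\eqref{eq:kept}, the excess of every small block to a multiple of $u$. We need three properties.

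\begin{enumerate}
\item[(i)] \emph{We have $\pad(a,j)\le\len(a,j)$.} Rounding adds at most $nu\le e^*(a,j)$. On the other hand, $\len(a,j)-\len'(a,j)\ge e^*(a,j)$, because marked blocks are not alive.

\item[(ii)] \emph{For fixed $a$, the surplus $\pad(a,j)-\len'(a,j)$ is non-decreasing in $j$.} As $j$ grows, $e^*(a,j)$ does not decrease, so small blocks stay small. The unit $u$ can only be multiplied by a power of two, so no rounded excess decreases.

\item[(iii)] \emph{All values $\pad(a,j)$ lie in a set $\Lambda$ of size $n^{O(K)}$ that can be enumerated from the input.} Each value is a sum of $O(\log n)$ distances between input positions, fewer than $K$ excesses, and a multiple of $u$. Every excess, and hence also $u$, is determined by three input positions. A small block has excess at most $e^*(a,j)<2nu$, so the multiplier of $u$ is an integer between $0$ and $2n^2$. We include $0$ in $\Lambda$.
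\end{enumerate}

\smallskip
\noindent\emph{New service times.}
Set $\sigma_0=0$ and $a=0$. Go through the kept indices $j>0$ in increasing order. Put
\[
\sigma_j=\max\{s_j,\ s_a+\pad(a,j)\},
\]
and afterwards replace $a$ by $j$ if $\sigma_j=s_j$.

By (i) and~\eqref{eq:tau} we have $s_j\le\sigma_j\le\tau_j$. So $\sigma_j$ lies in the window of the $j$-th request. Let $j'$ be the kept index just before $j$, and let $a$ have the value used in defining $\sigma_j$. Then $\sigma_{j'}=s_a+\pad(a,j')$. This also holds if $a=j'$, since $\pad(a,a)=0$. By (ii),
\[
\sigma_j-\sigma_{j'}\ \ge\ \pad(a,j)-\pad(a,j')\ \ge\ \len'(a,j)-\len'(a,j')\ =\ |z_j-z_{j'}| .
\]
So the robot can leave $z_{j'}$ at time $\sigma_{j'}$, move to $z_j$ at full speed, and wait there until $\sigma_j$. After its last kept request it stands still. This schedule serves all kept requests. Doing the same for every robot gives a solution $f^*$ that serves weight at least $(1-\eps)\OPT$.

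By (iii), every $\sigma_j$ belongs to $\Theta=\{r_i+\lambda : 0\le i\le n,\ \lambda\in\Lambda\}$. Define
\[
Y=\{x_0,\dots,x_n\}\ \cup\ \{\,x_i\pm(t_j-\theta) : 0\le i\le n,\ 0\le j\le m,\ \theta\in\Theta\,\}.
\]
At any time $t_j$, a robot of $f^*$ is either at an input position or moving at full speed from an input position that it left at a time in $\Theta$. In both cases its position is in $Y$. The robots turn only at input positions, so their leftmost and rightmost positions in each slot are in $Y$ as well. Finally, $|Y|=n^{O(K)}=n^{O(\eps^{-1}\log^2 n)}$.
\end{proof}

\end{document}
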